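\documentclass{article}
\usepackage{amsmath,amssymb}
\def\proc#1{\medbreak\noindent{\bf #1}\ \ignorespaces}
\def\ep{\noindent{\hfill$\diamondsuit$}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}
\def\baselinestretch{1.2}
\begin{document}

\title{Elliptic Islands from Confocal Ellipses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dias Carneiro, Oliffson Kamphorst and Pinto de Carvalho proved that a $C^5$
strictly convex curve with an elliptic 2-periodic billiard orbit is a $C^2$
limit of curves whose billiards have an elliptic island. We give an elementary
proof. At the two ends of the orbit the curve is osculated by two confocal
ellipses, and gluing in short arcs of these ellipses makes the billiard
integrable near the orbit.

The proof uses no normal form, no non-resonance condition and no KAM theory.
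A separate argument, also free of KAM theory, gives approximation in the $C^k$
topology.
\end{abstract}

\section{Introduction}

By a curve we mean a closed convex plane curve $\alpha$ of positive curvature,
parametrized counterclockwise by the angle $\varphi$ of its tangent. We write
$\eta(\varphi)$ for its inward unit normal and $R(\varphi)$ for its radius of
curvature. A particle travels along straight lines inside $\alpha$ and bounces
off it by the mirror law. Recording at each bounce the position $\varphi$ and
the angle $\theta$ of the outgoing ray with the normal, one obtains the
billiard map $T$ of ${\cal A}=S^1\times(-\pi/2,\pi/2)$. It preserves
$d\mu=R(\varphi)\cos\theta\,d\theta\,d\varphi$.

A diameter is a chord normal to $\alpha$ at both ends. It carries a 2-periodic
orbit, and is called elliptic when the eigenvalues of $DT^2$ along that orbit
are not real. An elliptic island is then a $T^2$-invariant topological disk
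with the periodic point in its interior.

Dias Carneiro, Oliffson Kamphorst and Pinto de Carvalho \cite{DKP} showed that
every $C^5$ curve with an elliptic diameter can be $C^2$-approximated by curves
having an elliptic island of positive measure. They remove the resonances by
one perturbation, study the first Birkhoff coefficient by computer algebra,
make it nonzero by a second perturbation, and apply Moser's Twist Theorem.
Birkhoff coefficients are also the tool in the later work on 2-periodic orbits
\cite{KP,JZ}, on higher periods \cite{BG} and on symplectic billiards
\cite{BBG}. The shortest proof we can extract from this literature uses
\cite[Section 4.1]{KP}, where the coefficient is shown to be nonzero if the
orbit is non-resonant and the curve is circular near both ends. One may
therefore remove the resonances and glue in the osculating circles. This still
rests on the computation of the coefficient and on Moser's theorem.

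We glue in ellipses instead. The inequalities expressing ellipticity allow the
two osculating ellipses to be chosen with the same foci. The new billiard then
has an explicit first integral near the diameter, and its sublevel sets are
islands.

The ingredients are classical. For the integrability of billiards in confocal
conics see \cite{Tab}. Elliptic mirrors serve as a model for optical resonators
in \cite{BV}, and the formulas in Proposition \ref{prop:fit} are those for the
waist position and the Rayleigh range of the Gaussian beam between two mirrors
\cite{KL}. We have not found these facts applied to the density of islands.

The paper is arranged as follows. Section 2 describes the billiard map near a
diameter, Section 3 gives the two facts about confocal ellipses, and Section 4
explains the gluing. The theorem of \cite{DKP} is proved in Section 5.
Section 6, which is not needed for that theorem, treats finer topologies.
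Some comments close the paper.

\section{The Billiard Map near a Diameter}

Let $\alpha$ have a diameter of length $L$ with ends $\alpha(0)$ and
$\alpha(\pi)$, and let $R_0$, $R_\pi$ be the radii of curvature there. Place
the diameter on the $y$-axis. Near its ends $\alpha$ consists of two graphs
$y=f_j(x)$, $|x|\le d$, $j\in\{0,\pi\}$, with
$$
f_\pi(0)-f_0(0)=L,\qquad f_j'(0)=0,\qquad
f_0''(0)=\frac1{R_0},\qquad f_\pi''(0)=-\frac1{R_\pi}.
$$

We give coordinates $(p,\psi)$, $|\psi|<\pi/2$, to the non-horizontal line
$$
x\cos\psi-y\sin\psi=p .
$$
Its direction is $(\sin\psi,\cos\psi)$, and the $y$-axis is $(0,0)$. A line
near the axis crosses each graph once. Let $I_j$ send it to its reflection in
the graph of $f_j$. This involution keeps the crossing point $(x,f_j(x))$ and
replaces $\psi$ by $2\nu_j(x)-\psi$, where $\nu_j=-\arctan f_j'$ is the angle
of the normal line.

Orienting the lines upwards identifies a neighbourhood of $(0,0)$ with a
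neighbourhood of the periodic point in $\cal A$, and there
$T^2=I_0\circ I_\pi$. A disk in this neighbourhood which both involutions map
into itself is therefore $T^2$-invariant. It has positive measure, since $\mu$
has positive density.

To first order the crossing point is $x=p+f_j(0)\psi$, and
$\nu_j=-f_j''(0)x$. With the origin placed for a moment at $\alpha(0)$, the
derivatives $J_j=DI_j(0,0)$ are thus
$$
J_0=\begin{pmatrix}1&0\\-2/R_0&-1\end{pmatrix},\qquad
J_\pi=\begin{pmatrix}1-2L/R_\pi&2L(1-L/R_\pi)\\2/R_\pi&2L/R_\pi-1\end{pmatrix}.
$$
Both have determinant $-1$, and
\begin{equation}\label{eq:trace}
\tfrac12\,\mathrm{tr}\,(J_0J_\pi)
=2\Big(\frac L{R_0}-1\Big)\Big(\frac L{R_\pi}-1\Big)-1 .
\end{equation}
The diameter is elliptic when this number lies in $(-1,1)$. This is the
familiar condition
\begin{equation}\label{eq:ell}
(R_0-L)(R_\pi-L)>0,\qquad R_0+R_\pi-L>0 .
\end{equation}

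\section{Confocal Ellipses}

For $b,c>0$, let $E(b,c)$ be the ellipse
$$
\frac{x^2}{a^2}+\frac{y^2}{b^2}=1,\qquad a^2=b^2+c^2 .
$$
Its foci are $(\pm c,0)$, and its radius of curvature at $(0,\pm b)$ is
$a^2/b=b+c^2/b$.

\begin{prop}\label{prop:fit}
If (\ref{eq:ell}) holds, there are $b_0,b_\pi,c>0$ such that
$$
b_0+b_\pi=L,\qquad R_0=b_0+\frac{c^2}{b_0},\qquad
R_\pi=b_\pi+\frac{c^2}{b_\pi}.
$$
\end{prop}

\proc{Proof:}
The numbers $A=R_0-L$ and $B=R_\pi-L$ satisfy $AB>0$ and $A+B+L>0$. Hence
$$
b_0=\frac{LB}{A+B},\qquad b_\pi=\frac{LA}{A+B}
$$
are positive, and their sum is $L$. Since $R_0-b_0=A+b_\pi$ and
$R_\pi-b_\pi=B+b_0$,
$$
b_0(R_0-b_0)=b_\pi(R_\pi-b_\pi)=\frac{LAB\,(A+B+L)}{(A+B)^2}>0 .
$$
Take $c^2$ to be this common value.
\ep\medbreak

The second fact is the classical first integral. What matters is that it does
not depend on $b$.

\begin{prop}\label{prop:int}
For every $b>0$, reflection of lines in $E(b,c)$ preserves
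$$
F=p^2+c^2\sin^2\psi .
$$
\end{prop}

\proc{Proof:}
Fix $(x,y)\in E(b,c)$. On the line through this point with unit direction
$v=(v_1,v_2)$,
$$
F=(xv_2-yv_1)^2+c^2v_1^2=\langle Mv,v\rangle,\qquad
M=\begin{pmatrix}y^2+c^2&-xy\\-xy&x^2\end{pmatrix}.
$$
For the normal vector $N=(x/a^2,\,y/b^2)$ we have
$$
MN=\Big(\frac{x}{a^2}\,c^2\Big(1-\frac{y^2}{b^2}\Big),\
\frac{y}{b^2}\,\frac{c^2x^2}{a^2}\Big)=\frac{c^2x^2}{a^2}\,N .
$$
As $M$ is symmetric, the tangent vector is an eigenvector too. So
$\langle Mv,v\rangle$ is unchanged when the normal component of $v$ changes
sign.
\ep\medbreak

\section{Local Perturbations of a Convex Curve}

For $k\ge2$, let ${\cal C}^k$ be the set of curves that are $C^k$ as functions
of $\varphi$. On a graph $y=f(x)$ we have $f'=\tan\varphi$, so these are the
curves that are locally graphs of $C^{k+1}$ functions.

\begin{definition}
Let $\alpha\in{\cal C}^k$ and $2\le r\le k$. A curve $\beta$ is
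$\epsilon$-$C^r$-close to $\alpha$ if it can be parametrized as
$\alpha(\varphi)+\lambda(\varphi)\eta(\varphi)$, where $\lambda$ is periodic
and $|\lambda^{(n)}|<\epsilon$ for $0\le n\le r$.
\end{definition}

The setting of \cite{DKP} is $k=5$ and $r=2$. Curves are there taken modulo
rigid motions, which do not affect the dynamics.

\begin{lemma}\label{lem:graph}
Let $\alpha\in{\cal C}^k$, $2\le r\le k$ and $\epsilon>0$. Form $\beta$ by
replacing each $f_j$ by a $C^{k+1}$ function $\tilde f_j$ equal to $f_j$ for
$|x|\ge d/2$. If both $\tilde f_j-f_j$ are small enough in $C^r$, then
$\beta\in{\cal C}^k$ and $\beta$ is $\epsilon$-$C^r$-close to $\alpha$.
\end{lemma}

\proc{Proof:}
Since $\tilde f_j''$ has the sign of $f_j''$, the curvature stays positive and
the tangent still makes one turn. So $\beta\in{\cal C}^k$. Moving the points of
$\alpha$ vertically gives a parametrization of $\beta$ that is $C^r$-close to
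$\varphi\mapsto\alpha(\varphi)$. The map
$(\varphi,t)\mapsto\alpha(\varphi)+t\eta(\varphi)$ defines $C^k$ coordinates
near $\alpha$. In them this parametrization reads $(\Phi,\Lambda)$, with $\Phi$
close to the identity and $\Lambda$ close to $0$ in $C^r$. Take
$\lambda=\Lambda\circ\Phi^{-1}$.
\ep\medbreak

Fix a smooth function $\chi$ equal to $1$ on $[-1/2,1/2]$ and to $0$ outside
$[-1,1]$. To glue $g$ into $f$ at scale $\delta$ is to replace $f$ by
$$
\tilde f(x)=f(x)+\chi(x/\delta)\,\big(g(x)-f(x)\big).
$$
This function equals $g$ for $|x|\le\delta/2$ and $f$ for $|x|\ge\delta$.

\begin{lemma}\label{lem:glue}
If $f$ and $g$ are $C^r$ and have the same $r$-jet at $0$, then
$\tilde f\to f$ in $C^r$ as $\delta\to0$.
\end{lemma}

\proc{Proof:}
For $|x|\le\delta$ and $n\le r$, the $n$-th derivative of $g-f$ is
$o(\delta^{r-n})$ and that of $\chi(x/\delta)$ is $O(\delta^{-n})$. By the
Leibniz rule, the $n$-th derivative of their product is $o(\delta^{r-n})$.
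\ep\medbreak

\section{Density of Islands}

The case $k=5$ of the following statement contains Theorem 1 of \cite{DKP}.

\begin{theorem}\label{thm:main}
Let $\alpha\in{\cal C}^k$, $k\ge2$, have an elliptic diameter, and let
$\epsilon>0$. There is a curve $\beta\in{\cal C}^k$, $\epsilon$-$C^2$-close to
$\alpha$, whose billiard map has an elliptic island of positive measure.
Moreover, $\beta$ has the same diameter with the same eigenvalues, and the
island minus its centre is foliated by closed $T^2$-invariant curves.
\end{theorem}

\proc{Proof:}
Take $b_0,b_\pi,c$ from Proposition \ref{prop:fit}, and place the origin so
that the ends of the diameter are $(0,-b_0)$ and $(0,b_\pi)$. The lower half of
$E(b_0,c)$ and the upper half of $E(b_\pi,c)$ are then graphs of functions
having the same 2-jets at $0$ as $f_0$ and $f_\pi$. Glue them into $f_0$ and
$f_\pi$ at a small scale $\delta$. By Lemmas \ref{lem:glue} and
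\ref{lem:graph}, the resulting curve $\beta$ belongs to ${\cal C}^k$ and is
$\epsilon$-$C^2$-close to $\alpha$. The diameter and the numbers $L,R_0,R_\pi$
have not changed, so by (\ref{eq:trace}) neither have the eigenvalues.

For $0<\rho<c$ consider the set of lines
$$
D_\rho=\{\,p^2+c^2\sin^2\psi\le\rho^2\,\}.
$$
In the coordinates $(p,c\sin\psi)$ it is the round disk of radius $\rho$
centred at the periodic point. If $\rho$ is small, every line of $D_\rho$ meets
$\beta$ in the two elliptic arcs. By Proposition \ref{prop:int}, both
reflections preserve $F$ on $D_\rho$. Hence $D_\rho$ and each of its concentric
circles are $T^2$-invariant, and $D_\rho$ is the required island.
\ep\medbreak

\section{Finer Topologies}

Only $C^2$-approximation is asserted in \cite{DKP}, but the perturbations used
there can be taken small in $C^5$. We now show that this too can be had without
Moser's theorem. We replace $F$ by a truncated formal integral, in the manner
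of Birkhoff \cite{SM}, and the ellipses by a local form of the string
construction \cite{Tab}.

Let $\alpha\in{\cal C}^k$ have an elliptic diameter with eigenvalues
$e^{\pm i\gamma}$. We begin with two changes of the $f_j$, both arbitrarily
small in $C^k$. First we glue in their Taylor polynomials of degree $k$, so
that $f_j$ and $I_j$ become analytic near the origin. Next we add a small
multiple of $x^2\chi(2x/d)$ to $f_0$. Since (\ref{eq:trace}) is a nonconstant
affine function of $1/R_0$, we can make $\gamma/\pi$ irrational in this way.

Choose $c$ and the origin, for the new curve, as in the proof of Theorem
\ref{thm:main}. As $J_j$ depends only on the 2-jet of $f_j$, it preserves the
quadratic part $q=p^2+c^2\psi^2$ of $F$. For the Euclidean structure $q$, the
maps $J_0,J_\pi$ are thus reflections, and their product is an irrational
rotation. We write $O_n$ for an analytic function with no Taylor terms of
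degree less than $n$.

\begin{lemma}\label{lem:formal}
There is a polynomial $K(p,\psi)=q+O_3$ such that $K\circ I_j-K=O_{k+1}$ for
$j=0,\pi$.
\end{lemma}

\proc{Proof:}
Start with $K=q$, and suppose that $K\circ I_j-K=e_j+O_{n+1}$ with $e_j$
homogeneous of degree $n\ge3$. Give the space $H$ of homogeneous polynomials of
degree $n$ the $L^2$ inner product on the circle $q=1$, and let
$V_j=\{G\in H: G\circ J_j=-G\}$. Composition with the involution $I_j$ changes
the sign of $K\circ I_j-K$, so $e_j\in V_j$.

An element of $V_0\cap V_\pi$ is invariant under $J_0J_\pi$, hence constant on
the circle, hence zero. It follows that the map
$$
H\to V_0\times V_\pi,\qquad G\mapsto(G-G\circ J_0,\ G-G\circ J_\pi)
$$
is onto: its components are twice the orthogonal projections, so its adjoint is
$(G_0,G_\pi)\mapsto2(G_0+G_\pi)$, which is injective. Choose $G$ with image
$(e_0,e_\pi)$. Replacing $K$ by $K+G$ makes both errors $O_{n+1}$. Continue up
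to $n=k$.
\ep\medbreak

We use the Weierstrass Preparation Theorem \cite[Chapter 6]{KrP} in the
following form. Let $G(w,\psi)$ be real analytic near
$(w_0,0)\in{\mathbb R}^n\times{\mathbb R}$, and let $G(w_0,\cdot)$ have a zero
of order exactly two at $0$. Then near $(w_0,0)$
$$
G=U(w,\psi)\,\big((\psi-m(w))^2-h(w)\big),
$$
where $U,m,h$ are real analytic, $U\ne0$ and $m(w_0)=h(w_0)=0$.

\begin{lemma}\label{lem:string}
For $j=0,\pi$ there is a function $g_j(x,s)$, analytic near $(0,0)$, such that:
\begin{enumerate}
\item for $(p,\psi,s)$ near $(0,0,0)$, reflection in the graph of
$g_j(\cdot,s)$ preserves the sign of $K(p,\psi)-s$;
\item $g_j(\cdot,0)$ and $f_j$ have the same $k$-jet at $0$.
\end{enumerate}
\end{lemma}

\proc{Proof:}
We drop the index $j$. Preparation with $w=(x,y,s)$ and $w_0=(0,f(0),0)$ gives
\begin{equation}\label{eq:prep}
K(x\cos\psi-y\sin\psi,\psi)-s=U\,\big((\psi-m)^2-h\big),\qquad U>0 .
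\end{equation}
Define $g$ by
$$
\partial_xg=-\tan m(x,g,s),\qquad g(0,s)=f(0).
$$
The normal line to the graph of $g(\cdot,s)$ has angle $m$, so the reflection
is $\psi\mapsto2m-\psi$. It preserves the last factor in (\ref{eq:prep}), which
proves the first assertion.

For the second, put $s=0$, $y=f(x)$ and $\psi=\nu(x)+u$. Then $(x,u)$ are
analytic coordinates on the lines near the axis, and $I(x,u)=(x,-u)$. Equation
(\ref{eq:prep}) becomes
$$
K/U=(u-\sigma(x))^2-h(x,f(x),0),\qquad \sigma(x)=m(x,f(x),0)-\nu(x).
$$
By Lemma \ref{lem:formal},
$$
4u\,\sigma(x)=(K/U)\circ I-K/U=WK+O_{k+1},\qquad
W=\frac1{U\circ I}-\frac1U .
$$
Suppose the left side had a nonzero term of degree at most $k$. Its lowest
term, a monomial, would then be divisible by the quadratic part of $K$. This is
impossible, since a definite quadratic form has no real linear factor. So
$\sigma(x)=O(|x|^k)$, and
$$
f'(x)=-\tan\nu(x)=-\tan m(x,f(x),0)+O(|x|^k).
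$$
Gronwall's inequality now gives $g(x,0)-f(x)=O(|x|^{k+1})$.
\ep\medbreak

\begin{theorem}\label{thm:fine}
Let $\alpha\in{\cal C}^k$, $k\ge2$, have an elliptic diameter, and let
$\epsilon>0$. There is a curve $\beta\in{\cal C}^k$, $\epsilon$-$C^k$-close to
$\alpha$, whose billiard map has an elliptic island of positive measure.
\end{theorem}

\proc{Proof:}
After the two preliminary changes, glue $g_j(\cdot,s)$ into $f_j$ at scale
$\delta$, and call the result $\beta_s$. For $s=0$ this change tends to zero in
$C^k$ with $\delta$, by Lemma \ref{lem:glue}. For fixed $\delta$ it depends
continuously on $s$ in $C^k$. Fix a small $\delta$ and then take $s>0$ small.
Lemma \ref{lem:graph}, applied to the total change, shows that
$\beta_s\in{\cal C}^k$ is $\epsilon$-$C^k$-close to $\alpha$.

By the Morse lemma, the part $D$ of $\{K\le s\}$ in a fixed small neighbourhood
of the origin is a closed disk, which shrinks to the origin as $s\to0$. By
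Lemma \ref{lem:string}, both reflections of $\beta_s$ map $D$ into itself, so
$D$ is $T^2$-invariant. For $s=0$ the origin is an elliptic fixed point of
$T^2$. By the implicit function theorem it continues to a fixed point
$z_s=O(s)$, which is still elliptic because $T^2$ preserves area. Since
$K(z_s)=O(s^2)<s$, this point lies in the interior of $D$.
\ep\medbreak

\section{Final Comments}

Resonances play no part in Theorem \ref{thm:main}, because the first integral
is exact. Its construction even applies to a parabolic diameter with
$L=R_0=R_\pi$, on taking $b_0=b_\pi=c=L/2$.

A nonzero Birkhoff coefficient gives information that goes beyond density: the
island then survives all sufficiently small smooth perturbations of the curve.
Our arguments do not address this persistence. Also, Theorem \ref{thm:main}
makes the periodic orbit Lyapunov stable, whereas the proof of Theorem
\ref{thm:fine} provides only one invariant disk around it.

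For elliptic orbits of higher period, islands are obtained in \cite{BG} through
the Birkhoff coefficient. We do not know whether such an orbit can always be
made locally integrable by a $C^2$-small change of the curve.

\end{document}
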